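# The GGS formula for affine, orthogonal and symplectic Belavin–Drinfeld triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schedler proved that the Gerstenhaber–Giaquinto–Schack (GGS) formula quantizes every constant Belavin–Drinfeld $r$-matrix of $\mathfrak{gl}_n$. We prove a single closed formula of this kind, with spectral parameter, for every triple of type $A_{n-1}^{(1)}$, $C_n^{(1)}$, $A_{2n}^{(2)}$ or $D_{n+1}^{(2)}$. Its constant version covers every triple of type $A_{n-1}$, $B_n$ or $C_n$. In each remaining classical type the formula holds for an explicit class of triples, and we exhibit a triple that has no quantization of this shape.

## 1. Introduction

Belavin and Drinfeld classified the constant non-skew-symmetric solutions and the trigonometric solutions of the classical Yang–Baxter equation. They are labelled by triples on finite and affine Dynkin diagrams, respectively, together with a continuous parameter [BD1, BD2]. The best previous results on their explicit quantization are as follows.

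* Etingof, Schedler and Schiffmann [ESS] quantized every finite triple by a twist $J$, an ordered product of modified universal $R$-matrices. See also [IO]. For Kac–Moody and affine versions see [ES, BRT, KPSST]. These results leave the product $J_{21}^{-1}\mathcal RJ$ unexpanded.
* Schedler [S1] expanded this product in the vector representation for finite type $A$. Almost all terms cancel, leaving the matrix conjectured in [GGS].
* Schedler [S2, Remark 1.3] predicted a generalization of the GGS formula for trigonometric $r$-matrices. Polishchuk [P] found it for the *associative* triples of type $A_{n-1}^{(1)}$. These are the triples that preserve orientation and are induced by an $n$-cycle.

Theorems 1 and 2 below add three things.

1. They give a closed formula for **all** triples of type $A_{n-1}^{(1)}$, including non-associative and orientation-reversing ones.
2. They give the same formula for **all** triples of types $B_n$, $C_n$, $C_n^{(1)}$, $A_{2n}^{(2)}$ and $D_{n+1}^{(2)}$. In particular, every trigonometric $r$-matrix of $\mathfrak{sp}_{2n}$ or $\mathfrak{sl}_{2n+1}$ is quantized in closed form, up to equivalence.
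3. They show that this list of classical types cannot be enlarged.

We do not expand the product. Instead we show that its entries satisfy a linear recursion. This also gives a short proof of the GGS conjecture that does not use the combinatorics of [S1].

## 2. Statement of the results

Throughout, $q=e^\hbar$.

### 2.1. Diagrams

Let $\mathfrak h=\mathbb C^n$ have orthonormal basis $\varepsilon_1,\dots,\varepsilon_n$, and identify $\mathfrak h$ with its dual. Elements of $\mathfrak h\otimes\mathfrak h$ are then bilinear forms, and $\Omega$ denotes the inner product.

Put $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $1\le i<n$. In type $A_{n-1}^{(1)}$, let $I=\{0,\dots,n-1\}$ and $\alpha_0=\varepsilon_n-\varepsilon_1$. In the other types, let $I=\{0,\dots,n\}$, with the following end roots.

| type | $\alpha_0$ | $\alpha_n$ |
|---|---|---|
| $C_n^{(1)}$ | $-2\varepsilon_1$ | $2\varepsilon_n$ |
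| $A_{2n}^{(2)}$ | $-2\varepsilon_1$ | $\varepsilon_n$ |
| $D_{n+1}^{(2)}$ | $-\varepsilon_1$ | $\varepsilon_n$ |
| $A_{2n-1}^{(2)}$ | $-2\varepsilon_1$ | $\varepsilon_{n-1}+\varepsilon_n$ |
| $B_n^{(1)}$ | $-\varepsilon_1$ | $\varepsilon_{n-1}+\varepsilon_n$ |
| $D_n^{(1)}$ | $-\varepsilon_1-\varepsilon_2$ | $\varepsilon_{n-1}+\varepsilon_n$ |

In the last three rows we call $\{n-1,n\}$ a *fork*. In the last row $\{0,1\}$ is also a fork. We assume $n\ge2$ if there is no fork ($n\ge1$ for $A_{2n}^{(2)}$), $n\ge3$ if there is one, and $n\ge4$ if there are two.

We obtain the finite types $A_{n-1},B_n,C_n,D_n$ by deleting node $0$ from $A_{n-1}^{(1)},A_{2n}^{(2)},C_n^{(1)},A_{2n-1}^{(2)}$, respectively.

Put $q_i=q^{(\alpha_i,\alpha_i)/2}$. Let $Q=\mathbb ZI$ have basis $[i]$. The kernel of the map $Q\to\mathfrak h$, $[i]\mapsto\alpha_i$, is generated by an element $\delta$ with all coefficients positive. Hence an element of $Q$ is determined by its height and its image in $\mathfrak h$.

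### 2.2. The graph of the vector representation

Take vertices $j$ and $j'$, for $1\le j\le n$, with weights $\mu_j=\varepsilon_j$ and $\mu_{j'}=-\varepsilon_j$. For each $i$ with $(\alpha_i,\alpha_i)=1$, add a vertex $o_i=o_i'$ of weight $0$. Draw an arrow $c\to a$ of colour $i$ when $\mu_a-\mu_c=\alpha_i$, with the restriction that $o_i$ meets only arrows of colour $i$. The involution $a\mapsto a'$ reverses arrows and preserves colours.

In type $A_{n-1}^{(1)}$ the graph consists of two oriented $n$-cycles. Otherwise it is one oriented cycle, with one vertex doubled for each fork. Let $H$ be the length of the cycle.

Let $W$ have a basis $v_a$ indexed by the vertices. Let $V$ be the span of the component containing vertex $1$. Then $V$ is the vector representation. We have $W=V\oplus V^*$ in type $A_{n-1}^{(1)}$, and $W=V$ otherwise.

A *segment* is a triple $x=(a,c,d)$ such that some walk from $c$ to $a$ has net number of forward steps $d\in\mathbb Z$. If $d>0$, the walk can be taken to be a directed path. The signed sum of its colours, $\gamma_x=\sum n_i[i]\in Q$, depends only on $x$. Put
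$$|x|=d,\qquad x'=(c',a',d),\qquad e_x=e_{ac},\qquad f_x=e_{ca},\qquad m_x=\tfrac12(\mu_a+\mu_c),$$
$$\kappa_x=-\prod_i(-q_i^{-1})^{n_i},\qquad M_x=(q-q^{-1})(f_x+\kappa_xf_{x'}).$$

### 2.3. Triples

A *Belavin–Drinfeld triple* is a bijection $T:\Gamma_1\to\Gamma_2$ between subsets of $I$ that has no periodic points and satisfies $(\alpha_{Ti},\alpha_{Tj})=(\alpha_i,\alpha_j)$. In particular $\Gamma_1,\Gamma_2\ne I$.

The continuous parameter is an element $s\in\Lambda^2\mathfrak h$ such that $\beta=\Omega+2s$ satisfies
$$\beta(\alpha_{Ti},\lambda)+\beta(\lambda,\alpha_i)=0\qquad(i\in\Gamma_1,\ \lambda\in\mathfrak h).\tag{1}$$
This is equation (1.1) of [S1]. The associated $r$-matrix is
$$r_{T,s}(z)=\tfrac12\beta+\sum_\gamma z^{\operatorname{ht}\gamma}Y_\gamma\otimes X_\gamma+\sum_{\gamma,\ k\ge1}\Big(z^{\operatorname{ht}\gamma}Y_\gamma\otimes T^kX_\gamma-z^{-\operatorname{ht}\gamma}T^kX_\gamma\otimes Y_\gamma\Big).$$
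Here $X_\gamma,Y_\gamma$ run over dual root bases of the positive and negative parts of the loop algebra. The map $T$ acts as the Lie homomorphism that relabels the Chevalley generators in $\Gamma_1$ and kills the others. In finite type one keeps only the roots not involving node $0$ and sets $z=1$.

Let $\Sigma\subset Q$ be the set of nonempty sums of elements $[Ti]-[i]$. Since $T$ has no periodic points, $0\notin\Sigma$. Let $\Lambda\subset Q$ be the subgroup generated by the elements $[i]-[j]$, where $\{i,j\}$ is a fork.

**Definition.** The triple is *tame* if:

* **(T1)** some signed permutation $w$ of the $\varepsilon_j$ satisfies $w\alpha_i=\alpha_{Ti}$ for all $i\in\Gamma_1$;
* **(T2)** $\Lambda\cap\Sigma=\emptyset$.

Fix such a $w$. Let $\tau$ be the permutation of the vertices that acts by $w$ on weights and exchanges the zero-weight vertices if there are two. For $i\in\Gamma_1$, it maps the arrows of colour $i$ bijectively onto those of colour $Ti$.

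For a segment $x=(a,c,d)$ with $d\neq0$, we define $\tau x=(\tau a,\tau c,d)$ exactly when $\gamma_x\in\mathbb Z\Gamma_1$.

### 2.4. The formula

For $k\ge1$ and $m=m_x$, put
$$N_k(x)=(m,m)+\beta(w^km,m)+2\sum_{0<l<k}(w^lm,m).$$
Define
$$\mathcal A(q,z)=\sum_{x,k}z^{|x|}\Big(q^{-N_k(x)}f_x+q^{N_k(x)}\kappa_xf_{x'}\Big)\otimes e_{\tau^kx}.$$
This finite sum runs over all $x$ with $|x|>0$ and all $k\ge1$ for which $\tau^kx$ is defined. Finally, put
$$\boxed{\,R(z)=q^{\beta}+\sum_{|x|>0}z^{|x|}M_x\otimes e_x+(q-q^{-1})\Big(\mathcal A(q,z)-\mathcal A(q^{-1},z^{-1})^{21}\Big).}\tag{2}$$

Adding $H$ to $|x|$ multiplies $\kappa_x$ by a constant $\xi$. The middle sum is therefore a rational function with denominator $(1-z^H)(1-\xi z^H)$. The operator $R(z)$ acts on $W\otimes W$ and preserves $V\otimes V$.

**Theorem 1.** *Let $T$ be tame and let $s$ satisfy (1). The following hold on tensor powers of $V$.*

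**(a)** $R^{12}(z)R^{13}(zy)R^{23}(y)=R^{23}(y)R^{13}(zy)R^{12}(z)$.

**(b)** $R(z)R(z^{-1})^{21}=\theta(z)\theta(z^{-1})$, *where* $\theta(z)=(q-q^{-1}z^H)/(1-z^H)$.

**(c)** $R(z)=1+2\hbar\,(r_{T,s}(z)+c(z))+O(\hbar^2)$ *for a scalar function $c(z)$.*

**(d)** *Suppose the triple has finite type. Define $R^\circ$ by keeping in (2) only the segments with $\gamma_x\in\mathbb Z(I\setminus\{0\})$ and setting $z=1$. Then $R^\circ=1+2\hbar r_{T,s}+O(\hbar^2)$ satisfies the constant quantum Yang–Baxter equation, and*
$$R^\circ-(R^{\circ\,21})^{-1}=(q-q^{-1})(P-K).$$
*Here $P$ is the flip and $K=-\sum\kappa_xf_{x'}\otimes e_x$, summed over all segments with $\gamma_x\in\mathbb Z(I\setminus\{0\})$.*

In type $A_{n-1}$, $K$ vanishes on $V\otimes V$, and the last identity is the Hecke relation. In types $B_n,C_n,D_n$ it is the Birman–Murakami–Wenzl skein relation.

For real $s$ we prove that $R(z)$ equals the twisted $R$-matrix $J_{21}^{-1}\mathcal RJ$, up to a scalar and an explicit diagonal change of basis. This is the analogue of the main theorem of [S1].

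Say that a matrix has *GGS shape* if, in each nonzero entry that changes the total $\mathfrak h$-weight, the two tensor factors have weights $(-\gamma,T^k\gamma)$ or $(T^k\gamma,-\gamma)$. Here $k\ge1$, and $\gamma$ is a sum of simple roots on which $T^k$ is defined. Both the GGS matrix and (2) have this shape.

**Theorem 2.**

**(a)** *Every triple of type $A_{n-1}^{(1)}$, $C_n^{(1)}$, $A_{2n}^{(2)}$, $D_{n+1}^{(2)}$, $A_{n-1}$, $B_n$ or $C_n$ is tame.*

**(b)** *In types $D_n$, $A_{2n-1}^{(2)}$ and $B_n^{(1)}$, a triple is tame if the fork is not contained in $\Gamma_1$, in $\Gamma_2$, or in a single string $\{i,Ti,T^2i,\dots\}$. In type $D_n^{(1)}$, a triple is tame if each fork has a node outside $\Gamma_1\cup\Gamma_2$.*

**(c)** *In any of the four types in (b), take $\Gamma_1=\{n-1\}$ and $T(n-1)=n$. For no $s$ does the quantum Yang–Baxter equation on $V$ have a formal solution $1+2\hbar r_{T,s}+O(\hbar^2)$ of GGS shape.*

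We do not give a closed formula for the triples that are not tame.

## 3. The standard $R$-matrix

Let $U$ be the $Q$-graded quantum loop algebra over $\mathbb C[[\hbar]]$. It is generated by $\mathfrak h$ and $E_i,F_i$ $(i\in I)$, subject to the quantum Serre relations and
$$[h,E_i]=(h,\alpha_i)E_i,\qquad[h,F_i]=-(h,\alpha_i)F_i,\qquad[E_i,F_j]=\delta_{ij}\frac{q^{\alpha_i}-q^{-\alpha_i}}{q_i-q_i^{-1}}.$$
Elements of $\mathfrak h$ commute and are primitive, and
$$\Delta(X)=X\otimes q^{-\alpha_i/2}+q^{\alpha_i/2}\otimes X\qquad(X=E_i,F_i).$$
We use the triangular decomposition of $U$ and the following standard facts ([D, §13], [L, Chapters 3–4]).

There is a universal $R$-matrix
$$\mathcal R=q^{\Omega/2}\Big(\sum_{\gamma\in\mathbb NI}\Theta_\gamma\Big)q^{\Omega/2},\qquad\Theta_\gamma\in U^-_{-\gamma}\otimes U^+_\gamma,$$
with $\Theta_0=1$ and $\Theta_{[i]}=(q_i-q_i^{-1})F_i\otimes E_i$. The expression of $\Theta_\gamma$ in the generators depends only on $\gamma$ and the inner products of the simple roots in its support. The element $\mathcal R$ satisfies the Yang–Baxter equation and
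$$\mathcal R\Delta=\Delta^{\rm op}\mathcal R,\qquad(\Delta\otimes1)\mathcal R=\mathcal R^{13}\mathcal R^{23},\qquad(1\otimes\Delta)\mathcal R=\mathcal R^{13}\mathcal R^{12}.$$
Also, $\mathcal R\equiv1+\hbar\Omega+2\hbar\sum Y_\gamma\otimes X_\gamma\pmod{\hbar^2}$.

The action $\pi$ on $W$ is given by
$$\pi(E_i)=t_i\sum_{c\to a\text{ of colour }i}e_{ac},\qquad\pi(F_i)=\pi(E_i)^{\mathsf t},$$
where $t_i=(q^{1/2}+q^{-1/2})^{1/2}$ if $(\alpha_i,\alpha_i)=1$, and $t_i=1$ otherwise.

Put $\pi_z(X)=z^{\operatorname{ht}\gamma}\pi(X)$ for $X$ of degree $\gamma$. For a two-tensor $X$, write $X(z)=(\pi\otimes\pi_z)X$, and let $X_{21}$ be its flip.

The matrices in Sections 3–6 are sums of multiples of terms $z^{|x|}e_y\otimes e_x$, with $x,y$ segments. We call $\gamma_x$ the *second degree* of such a term and $\gamma_x+\gamma_y$ its *total degree*. Both degrees are additive in products and agree with the grading of $U\otimes U$. In all the $R$-matrices and twists, $|y|=-|x|$.

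Put $\mathcal R^+=\mathcal R$ and $\mathcal R^-=\mathcal R_{21}^{-1}$. Define the formal series
$$S^\pm=q^{\pm\Omega}\pm\sum_{\pm|x|>0}z^{|x|}M_x\otimes e_x,$$
$$\widehat P=\sum_xz^{|x|}f_x\otimes e_x,\qquad\widehat K=-\sum_xz^{|x|}\kappa_xf_{x'}\otimes e_x,$$
$$M=(q-q^{-1})(\widehat P-\widehat K)=\sum_xz^{|x|}M_x\otimes e_x.$$
The next lemma gives the $R$-matrices of Bazhanov and Jimbo [Ba, Ji] in our conventions.

**Lemma 3.** *We have $S^+-S^-=M$. If $W_1,W_2$ are spans of components of the graph, then $\mathcal R^\pm(z)=\varphi_\pm S^\pm$ on $W_1\otimes W_2$, where $\varphi_\pm$ is a scalar power series in $z^{\pm H}$ with constant term $1$.*

*Proof.* A segment of length $0$ either equals $(a,a,0)$ or joins the two copies of a doubled vertex. In the second case $x=x'$ and $\kappa_x=-1$, so $M_x=0$. The constant term of $M$ is therefore $(q-q^{-1})\Omega=q^\Omega-q^{-\Omega}$. This proves the first claim.

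Call a series an *intertwiner* if it intertwines $(\pi\otimes\pi_z)\Delta$ with $(\pi\otimes\pi_z)\Delta^{\rm op}$. Concatenation of segments gives
$$\widehat P\,X(z)=X_{21}(z)\,\widehat P\qquad(X\in U\otimes U).\tag{3}$$
Thus $\widehat P$ is an intertwiner.

Next put $\omega_a=v_{a'}\otimes v_a$. The operator $\widehat K$ kills the other basis vectors. Modulo those vectors, the images of $\Delta(E_i)$ and $\Delta(F_i)$ are spanned by the vectors $\omega_b+zq_i^{-1}\omega_c$, where $b\to c$ has colour $i$. Prolonging a segment by such an arrow multiplies $z^{|x|}\kappa_x$ by $-zq_i^{-1}$. Hence $\widehat K$ kills these vectors too.

Dually, $\Delta^{\rm op}(E_i)$ and $\Delta^{\rm op}(F_i)$ kill $\sum\lambda_a\omega_a$ if $\lambda_c=-zq_i^{-1}\lambda_b$ for each such arrow. The columns of $\widehat K$ have this property. So $\widehat K$, and hence $M$, is an intertwiner.

The coefficient of $z$ in $\mathcal R(z)$ is
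$$\sum_i(q_i-q_i^{-1})\,q^{\Omega/2}\big(\pi F_i\otimes\pi E_i\big)q^{\Omega/2}.$$
If $x$ is an arrow of colour $i$, the coefficient of $e_x$ in the second factor is
$$\begin{cases}(q-q^{-1})(f_x+q^{-1/2}f_{x'})&\text{if }(\alpha_i,\alpha_i)=1,\\(q-q^{-1})(f_x+q^{-1}f_{x'})&\text{if }(\alpha_i,\alpha_i)=2,\\(q^2-q^{-2})q^{-1}f_x&\text{if }(\alpha_i,\alpha_i)=4,\text{ in which case }x=x'.\end{cases}$$
In each case it equals $M_x$. So $S^+$ agrees with $\mathcal R(z)$ in degrees $\le1$ and with $M$ in degrees $\ge1$. Each coefficient of the intertwining equation for a generator involves at most two consecutive degrees. Hence $S^+$ is an intertwiner.

Let $q^{\Omega/2}Yq^{\Omega/2}$ be the lowest coefficient of a power-series intertwiner on $W_1\otimes W_2$. The lowest-order equations say that $Y$ commutes with every $\pi E_i\otimes1$ and every $1\otimes\pi F_i$.

On each component, one of $E_1,E_n,E_n^2,E_{n-1}E_n$ acts as an invertible multiple of a matrix unit. The component is strongly connected, and each $\pi E_i$ has at most one nonzero entry in each row and column. So the $\pi E_i$ generate the full matrix algebra of the component, as do the $\pi F_i$. Thus $Y$ is a scalar.

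Subtracting multiples of $S^+$ one degree at a time now gives $\mathcal R(z)=\varphi_+S^+$. The diagonal entries of $\mathcal R(z)$ and $S^+$ are series in $z^H$, so $\varphi_+$ is one too. The proof for $\mathcal R^-$ is the same, with $E_i$ and $F_i$ exchanged and $q,z$ inverted. ∎

## 4. The twist

This section recalls the twist of [ESS], with a convenient choice of Cartan part. We include their proof of the cocycle identity, adapted to our setting. Until Section 6.2 we assume that **$s$ is real**.

The real form $\beta$ has positive definite symmetric part, so it is nondegenerate. Define a linear map $T$ on $\mathfrak h$ by
$$\beta(T\lambda,\mu)=-\beta(\mu,\lambda).$$
It preserves $\beta$, and hence $\Omega$. By (1), $T\alpha_i=\alpha_{Ti}$ for $i\in\Gamma_1$. Put $Z=-\frac12\beta^{21}$. Then
$$\Omega+Z=\tfrac12\beta,\qquad(1\otimes T)(\Omega+Z)=Z=(T^{-1}\otimes1)(\Omega+Z).\tag{4}$$

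For $j=1,2$, let $U_j$ be the subalgebra generated by $\mathfrak h$ and the $E_i,F_i$ with $i\in\Gamma_j$. Relabelling the generators extends $T$ to an isomorphism $U_1\to U_2$.

Let $p_1:U^{\ge0}\to U_1$ and $p_2:U^{\le0}\to U_2$ be the homomorphisms that kill the Chevalley generators outside $\Gamma_1$ and $\Gamma_2$, respectively, and fix all other generators. Put $T_+=Tp_1$ and $T_-=T^{-1}p_2$.

We have $(T\otimes T)\Theta_\gamma=\Theta_{T\gamma}$ for $\gamma\in\mathbb N\Gamma_1$. Therefore
$$\mathcal R_k:=(1\otimes T_+^k)\mathcal R=(T_-^k\otimes1)\mathcal R\qquad(k\ge0).$$
Fix $\ell\ge|I|$, so that $T_\pm^\ell$ kills all elements of nonzero degree. Define
$$J=\mathcal R_1\cdots\mathcal R_\ell\;q^{(1\otimes T^\ell)Z},\qquad G=\mathcal RJ.$$
By (4),
$$J=(1\otimes T_+)G=(T_-\otimes1)G.\tag{5}$$
Moreover,
$$J=q^Z+\cdots,\qquad J_{21}^{-1}=q^{\beta/2}+\cdots,\tag{6}$$
where the omitted terms have total degree in $\Sigma$.

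The first leg of $J$ lies in $U_1\cap U^{\le0}$ and the second lies in $U_2\cap U^{\ge0}$. The roots in each $\Gamma_j$ are linearly independent. Hence $J^{\pm1}$ has only finitely many nonzero homogeneous components once either leg acts on a tensor power of $W$. In particular, $J(z)^{\pm1}$ and $J_{21}(z)^{\pm1}$ are Laurent polynomials.

**Lemma 4.** *The elements $X=(\Delta\otimes1)(J)\,J^{12}$ and $Y=(1\otimes\Delta)(J)\,J^{23}$ are equal.*

*Proof.* Work in $U^{\le0}\otimes U\otimes U^{\ge0}$, completed with respect to the heights $-d_1$ and $d_3$ of the outer legs. Define
$$\Phi_1(B)=(T_-\otimes1\otimes1)(\mathcal R^{13}\mathcal R^{12}B),\qquad\Phi_3(B)=(1\otimes1\otimes T_+)(\mathcal R^{13}\mathcal R^{23}B).$$
These operators commute because
$$\mathcal R_1^{12}\mathcal R_2^{13}\mathcal R_1^{23}=\mathcal R_1^{23}\mathcal R_2^{13}\mathcal R_1^{12},$$
which is the image of the Yang–Baxter equation under $T_-\otimes1\otimes T_+$. Applying the coproduct to (5) gives $\Phi_3X=X$ and $\Phi_1Y=Y$.

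A fixed point of $\Phi_3$ whose $d_3=0$ part vanishes is zero. Indeed, its lowest component $B$ satisfies $B=(1\otimes1\otimes T_+)(q^{\Omega^{13}+\Omega^{23}}B)$, and iterating $\ell$ times gives $B=0$.

The $d_3=0$ part of $X$ is $q^{Z^{13}+Z^{23}}J^{12}$. Since $\mathcal R^{12}$ commutes with $Z^{13}+Z^{23}$, equations (4) and (5) show that $\Phi_1X$ has the same $d_3=0$ part. As $\Phi_1X-X$ is fixed by $\Phi_3$, we get $\Phi_1X=X$. Symmetrically, $\Phi_3Y=Y$.

Thus both operators fix $X-Y$. Its $d_3=0$ part is fixed by $B\mapsto(T_-\otimes1\otimes1)(q^{\Omega^{13}}\mathcal R^{12}B)$ and has no $d_1=0$ component. That part vanishes by the same nilpotency argument. Hence $X=Y$. ∎

By Drinfeld's twisting construction, $(J_{21}^{-1}\mathcal RJ)(z)$ satisfies the Yang–Baxter equation with spectral parameter. All products involved are defined, by the finiteness noted before Lemma 4.

## 5. Linear equations for the twisted matrix

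From now on $T$ is tame. Let $u$ be the diagonal matrix with $uv_a=q^{(\mu_a,\mu_a)/4}v_a$. Define $R^\pm$ and $L_x^\pm\in\operatorname{End}W$ by
$$R^\pm(z)=(u\otimes u)\,J_{21}(z)^{-1}S^\pm J(z)\,(u\otimes u)^{-1}=\sum_xz^{|x|}L_x^\pm\otimes e_x.\tag{7}$$

We first show that twisting does not change the difference $S^+-S^-$.

**Lemma 5.** *For every segment $x$ we have $L_x^+-L_x^-=M_x$. The coefficient of $z^0$ in $R^+$ is $q^\beta$.*

*Proof.* By (3), $J_{21}(z)^{-1}\widehat PJ(z)=\widehat P$. Also, $\widehat P$ commutes with $u\otimes u$.

Consider a term of $J(z)$ that contributes to $\widehat KJ(z)$. Its two segments have the form $(c',a,-d)$ and $(c,b,d)$. The first has the same degree as $(a',c,-d)$. So the total degree of the term is the degree of the segment $(a',b,0)$.

Every segment of length $0$ has degree in $\Lambda$. By (T2) and (6), only the leading term $q^Z$ contributes. The same argument applies on the left, and so
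$$J_{21}(z)^{-1}\widehat KJ(z)=q^{\beta/2}\widehat Kq^Z.$$
The two diagonal factors multiply the entry $e_{a'c'}\otimes e_{ac}$ by $q^{((\mu_c,\mu_c)-(\mu_a,\mu_a))/2}$. Conjugation by $u\otimes u$ cancels this factor. Thus $R^+-R^-=M$.

In the coefficient of $z^0$ of $R^+$, both segments of every term have length $0$, so the total degree lies in $\Lambda$. Since $S^+$ has total degree $0$, again only the leading terms in (6) contribute. The coefficient is $q^{\beta/2}q^\Omega q^Z=q^\beta$. ∎

The next lemma is the main step. It is a quantum counterpart of the description of an $r$-matrix by its Cayley transform in [BD2].

Let $g_x$ be the diagonal matrix that acts on weight $\lambda$ by
$$q^{-\frac12(\beta(wm_x,\lambda)+\beta(\lambda,m_x))}.$$

**Lemma 6.**

**(a)** *If $|x|<0$ and $\gamma_x\notin\mathbb Z\Gamma_1$, then $L_x^+=0$. If $|x|>0$ and $\gamma_x\notin\mathbb Z\Gamma_2$, then $L_x^-=0$.*

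**(b)** *If $\tau x$ is defined, then $L_{\tau x}^-=g_xL_x^+g_x$.*

*Proof.* By (7), the second degrees of $R^+$ lie in $\mathbb NI-\mathbb N\Gamma_1$, and those of $R^-$ lie in $\mathbb N\Gamma_2-\mathbb NI$. This proves (a).

In (b) we may omit the conjugation by $u\otimes u$, because $u$ commutes with $g_x$ and with $\tau$. Evaluating the first leg in $W$, define
$$\mathcal L^+=J_{21}^{-1}\cdot(1\otimes p_1)(G)\in\operatorname{End}W\otimes U_1,$$
$$\mathcal L^-=\big((1\otimes p_2)(G_{21})\big)^{-1}J\in\operatorname{End}W\otimes U_2.$$
These are the parts of $J_{21}^{-1}\mathcal R^\pm J$ with second degree in $\mathbb Z\Gamma_1$ and $\mathbb Z\Gamma_2$, respectively.

The nonconstant terms of $\varphi_\pm$ shift second degrees by positive multiples of $\pm\delta$. Since $\Gamma_1,\Gamma_2\ne I$, they do not affect these parts. Also, at most one segment with given endpoints has degree in $\mathbb Z\Gamma_j$. Write $x=(a,c,d)$, and let $\pi_{ac}$ denote the $(a,c)$ matrix coefficient of $\pi$. Then
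$$L_x^+=(1\otimes\pi_{ac})\mathcal L^+,\qquad L_{\tau x}^-=(1\otimes\pi_{\tau a,\tau c})\mathcal L^-.\tag{8}$$

Equation (5) gives $(1\otimes Tp_1)G=J$ and $(1\otimes T)J_{21}=(1\otimes p_2)G_{21}$. Hence
$$(1\otimes T)\mathcal L^+=\mathcal L^-.\tag{9}$$

It remains to compare $T$ with $\tau$. Let $\mathcal B$ be the set of vertices connected to $a$ by arrows with colours in $\Gamma_1$. The orthogonal map $T^{-1}w$ fixes every $\alpha_i$ with $i\in\Gamma_1$. Hence
$$\eta=T^{-1}w\mu_b-\mu_b$$
is independent of $b\in\mathcal B$ and is orthogonal to these roots. In particular $\eta=T^{-1}wm_x-m_x$, so $g_x=q^{\beta(\cdot,\eta)/2}$.

Let $\sigma$ be the automorphism of $U_1$ that fixes the $E_i,F_i$ and sends $h\in\mathfrak h$ to $h+(h,\eta)$. The bijection $\tau$ intertwines $\pi\sigma$ on the span of $\mathcal B$ with $\pi T$ on the span of $\tau\mathcal B$. For $E_i$ and $F_i$ this is the property of $\tau$ stated in Section 2.3. For $h$ it is the identity $(Th,w\mu_b)=(h,\mu_b+\eta)$. Thus
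$$\pi_{\tau a,\tau c}\circ T=\pi_{ac}\circ\sigma\quad\text{on }U_1.\tag{10}$$

Applying $\sigma\otimes1$ to $\mathcal R_k$, for $k\geq1$, multiplies it on each side by $1\otimes q^{T^k\eta/2}$. This factor commutes with $\mathcal R_l$ for every $l\ge k$. Indeed, the second leg of $\mathcal R_l$ involves only generators $E_{T^li}$ with $T^{l-k}i\in\Gamma_1$. So all these factors can be moved to the right end of $J$. Their product, together with the factor from the last term of $J$, can be read off from the leading term $q^Z$. We obtain
$$(\sigma\otimes1)J=J\,(1\otimes g_x^{-1}).$$

Similarly, applying $1\otimes\sigma$ to $(1\otimes p_1)\mathcal R_k$, for $k\ge0$, multiplies it on each side by $q^{T^{-k}\eta/2}\otimes1$. This factor commutes with $(1\otimes p_1)\mathcal R_l$ for $l\ge k$, whose first leg involves only generators $F_i$ with $i,Ti,\dots,T^li\in\Gamma_1$. The leading term of $G$ is $q^{\beta/2}$, so
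$$(1\otimes\sigma p_1)G=(1\otimes p_1)(G)\,(g_x\otimes1).$$

Together these give
$$(1\otimes\sigma)\mathcal L^+=(g_x\otimes1)\,\mathcal L^+\,(g_x\otimes1).$$
Combining this with (8), (9) and (10) proves (b). ∎

## 6. Proof of Theorem 1

### 6.1. Solving the recursion

We show that $R^+(z)$ equals (2). By Lemma 5 the constant terms agree.

Suppose that $|y|>0$ and that $\tau^ky$ is defined. Put $m=m_y$ and $h_{y,k}=g_yg_{\tau y}\cdots g_{\tau^{k-1}y}$. For a matrix unit $e_{ab}$ with midpoint $\lambda=\frac12(\mu_a+\mu_b)$, we have $h_{y,k}e_{ab}h_{y,k}=q^{-\phi(\lambda)}e_{ab}$, where
$$\begin{aligned}\phi(\lambda)&=\sum_{l=0}^{k-1}\big(\beta(w^{l+1}m,\lambda)+\beta(\lambda,w^lm)\big)\\&=\beta(w^km,\lambda)+\beta(\lambda,m)+2\sum_{0<l<k}(w^lm,\lambda).\end{aligned}$$
Since $w$ is orthogonal,
$$\phi(\pm m)=\phi(\pm w^km)=\pm N_k(y).\tag{11}$$

*Positive powers of $z$.* Let $|x|>0$. By Lemmas 5 and 6, $L_x^+=M_x+g_yL_y^+g_y$ if $x=\tau y$, and $L_x^+=M_x$ if $x$ is not of this form. The recursion terminates because $T$ has no periodic points. So
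$$L_x^+=M_x+\sum_{k\ge1,\ \tau^ky=x}h_{y,k}M_yh_{y,k}.$$
The midpoints of $f_y$ and $f_{y'}$ are $m$ and $-m$. By (11), the positive part of $R^+$ is
$$\sum_{|x|>0}z^{|x|}M_x\otimes e_x+(q-q^{-1})\mathcal A(q,z).$$

*Negative powers of $z$.* For $y=(a,c,d)$ with $d>0$, put $\bar y=(c,a,-d)$. Then $e_{\bar y}=f_y$, $g_{\bar y}=g_y$ and $\kappa_{\bar y}=\kappa_y^{-1}$. By Lemmas 5 and 6,
$$L_{\bar y}^+=g_y^{-1}\big(L_{\tau\bar y}^+-M_{\tau\bar y}\big)g_y^{-1}$$
if $\tau y$ is defined, and $L_{\bar y}^+=0$ otherwise. Iterating and using (11) gives
$$L_{\bar y}^+=-(q-q^{-1})\sum_{k\ge1}\Big(q^{N_k(y)}e_{\tau^ky}+q^{-N_k(y)}\kappa_y^{-1}e_{\tau^ky'}\Big).$$
Tensor this with $z^{-|y|}f_y$ and sum over $y$. In the second summand replace $y$ by $y'$, which changes neither $N_k$ nor $\kappa$. The result is $-(q-q^{-1})\mathcal A(q^{-1},z^{-1})^{21}$.

Hence $R^+(z)=R(z)$.

### 6.2. The four assertions

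**(a)** By (7) and Lemma 3, on $V\otimes V$ the matrix $R(z)$ is a scalar multiple of the conjugate of $(J_{21}^{-1}\mathcal RJ)(z)$ by $u\otimes u$. So (a) follows from Lemma 4.

**(b)** We have $(1-z^H)(1-\xi z^H)M=0$. Hence $S^+$ and $S^-$ are the expansions at $0$ and $\infty$ of one rational function. By Lemma 5, the same holds for $R^+$ and $R^-$.

Since $\mathcal R^-\mathcal R_{21}=1$, the product $S^-(z)S^+(z^{-1})^{21}$ is a scalar on $V\otimes V$. Applying it to $v_1\otimes v_1$ shows that this scalar is $\theta(z)\theta(z^{-1})$. By (7), $R^-(z)R^+(z^{-1})^{21}$ is conjugate to this product.

**(c)** Modulo $\hbar^2$ we have
$$J\equiv1+\hbar Z+2\hbar\sum_{\gamma,\ k\ge1}Y_\gamma\otimes T^kX_\gamma.$$
Since $\Omega+Z-Z^{21}=\beta$, it follows that $(J_{21}^{-1}\mathcal RJ)(z)\equiv1+2\hbar r_{T,s}(z)$. Both $u$ and $\varphi_+$ are $1$ modulo $\hbar$, so (c) follows.

**(d)** Here both legs of $J$ lie in the finite-type subalgebra. Its universal $R$-matrix $\mathcal R^\circ$ consists of the terms of $\mathcal R$ that do not involve node $0$.

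In (7), keep only the terms with second degree in $\mathbb Z(I\setminus\{0\})$ and set $z=1$. The scalars $\varphi_\pm$ do not affect these terms. From $R^+$ we obtain $R^\circ$, which is therefore the conjugate of $J_{21}^{-1}\mathcal R^\circ J$ by $u\otimes u$. This gives the Yang–Baxter equation and the classical limit. From $R^-$ we obtain $(R^{\circ\,21})^{-1}$, so Lemma 5 gives the skein relation.

**Complex $s$.** Let $s$ be any solution of (1). Then $\operatorname{Re}s+\zeta\operatorname{Im}s$ solves (1) for every $\zeta\in\mathbb C$. Write the skein relation as
$$\big(R^\circ-(q-q^{-1})(P-K)\big)R^{\circ\,21}=1.$$
After clearing denominators, every assertion is an identity between entire functions of $\zeta$ and $\hbar$. Each holds for real $\zeta$, and hence for $\zeta=\sqrt{-1}$. ∎

## 7. Proof of Theorem 2

**Parts (a) and (b).** In all these cases, neither $\Gamma_1$ nor $\Gamma_2$ contains a fork. Two distinct simple roots that involve a common coordinate are orthogonal only if they form a fork. So distinct connected components of $\Gamma_j$ involve disjoint sets of coordinates.

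Each component is a proper subdiagram without a fork. Its roots can therefore be listed as
$$\nu_1-\nu_2,\ \dots,\ \nu_{p-1}-\nu_p,\quad\text{possibly followed by }\nu_p\text{ or }2\nu_p,$$
where the $\nu_j$ are signed basis vectors with distinct indices. If the extra root is absent, the reversed list has the same form: replace $\nu_j$ by $-\nu_{p+1-j}$.

Since $T$ preserves inner products, it sends such a list for a component of $\Gamma_1$ to a list of the same form for a component of $\Gamma_2$, with vectors $\tilde\nu_j$ say. The assignments $\nu_j\mapsto\tilde\nu_j$, taken over all components, extend to a signed permutation. This proves (T1).

If there is no fork, then $\Lambda=0$ and (T2) holds. In general, the coefficients of an element of $\Sigma$ sum to zero over each maximal $T$-string. Here a node outside $\Gamma_1\cup\Gamma_2$ counts as a string of one element. Under the hypotheses of (b), no nonzero element of $\Lambda$ has this property. This proves (T2).

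**Part (c).** Put $X=\pi(F_{n-1})$ and $Y=\pi(E_n)$. Then $X^2=Y^2=0$ and $XY=YX=e_{nn'}$. The weight-changing part of $r_{T,s}$ is
$$a(z)=z\,X\otimes Y-z^{-1}\,Y\otimes X.$$

Suppose a solution of GGS shape exists. Write it as $R_0+R_1$, where $R_0$ is the weight-preserving part. The shape condition says that $R_1$ has nonzero entries only where $a$ does. So $R_1$ raises the total weight by $2\varepsilon_n$, and its entries involve only indices in
$$\mathcal B=\{n-1,\ n,\ n',\ (n-1)'\}.$$

Put $j=n-2$, and consider the entry of the Yang–Baxter equation from $v_{n'}^{\otimes3}$ to $v_{j'}\otimes v_j\otimes v_n$. The weight rises by $4\varepsilon_n$, so every contribution has two factors $R_1$ and one factor $R_0$.

Both of the first two indices must leave $\mathcal B$, and only $R_0$ can move them. That factor is therefore $R_0^{12}$. It must act last, because afterwards $R_1^{13}$ and $R_1^{23}$ give zero. So this entry of $R^{23}R^{13}R^{12}$ vanishes, while the same entry of $R^{12}R^{13}R^{23}$ equals that of $R_0^{12}R_1^{13}R_1^{23}$.

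We compute
$$a^{13}(zy)\,a^{23}(y)\,v_{n'}^{\otimes3}=-\big(z\,v_{(n-1)'}\otimes v_{n-1}+z^{-1}v_{n-1}\otimes v_{(n-1)'}\big)\otimes v_n.$$
The off-diagonal weight-preserving entries of $r_{T,s}$ are the standard ones, given by Lemma 3. The entries from $v_{(n-1)'}\otimes v_{n-1}$ and $v_{n-1}\otimes v_{(n-1)'}$ to $v_{j'}\otimes v_j$ are $z\psi$ and $z^3\psi$, respectively, where $\psi=(1-(-z)^H)^{-1}$.

So the coefficient of $\hbar^3$ in our entry of $R^{12}R^{13}R^{23}$ is $-16z^2\psi\ne0$. This is a contradiction. In finite type $D_n$ the same computation applies with $z$, $y$ and $\psi$ replaced by $1$. ∎

## 8. Special cases

**Type $A_{n-1}^{(1)}$.** On $V\otimes V$, the sum $\mathcal A$ has one term for each pair of directed arcs $x,y$ of the $n$-cycle with $\gamma_y=T^k\gamma_x$ and $k\ge1$. That term is
$$z^{|x|}f_x\otimes e_y\cdot\begin{cases}q^{-N_k(x)}&\text{if }\tau^kx=y\ \text{(orientation preserved)},\\(-1)^{|x|-1}q^{N_k(x)-|x|}&\text{if }\tau^kx=y'\ \text{(orientation reversed)}.\end{cases}$$

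**The GGS conjecture.** The matrix $R_{\rm GGS}$ is characterized by two properties [S1, Proposition 1.1]. Its entries have the form $cq^p(q-q^{-1})^e$ with $e\in\{0,1\}$, and it is congruent to $1+2\hbar r+2\hbar^2r^2$ modulo $\hbar^3$.

In finite type $A$, the preceding paragraph shows that $R^\circ$ has the first property. Write $R^\circ=1+2\hbar r+4\hbar^2t+\cdots$. Formula (2) shows that $t=t^{21}$, and the Hecke relation gives $t+t^{21}=r^2$. So $R^\circ=R_{\rm GGS}$, and Theorem 1(d) contains the GGS conjecture.

**Types $B_3$ and $C_3$.** Let $\Gamma_1=\{1\}$ and $T(1)=2$. The solutions of (1) are given by
$$s(\varepsilon_1,\varepsilon_2)=s(\varepsilon_2,\varepsilon_3)=t,\qquad s(\varepsilon_3,\varepsilon_1)=\tfrac12-2t\qquad(t\in\mathbb C).$$
With $w\varepsilon_1=\varepsilon_2$ and $w\varepsilon_2=\varepsilon_3$ we get $N_1=1-2t$, and
$$\mathcal A(q,1)=(q^{2t-1}e_{21}+q^{-2t}e_{1'2'})\otimes e_{23}+(q^{2t-1}e_{1'2'}+q^{-2t}e_{21})\otimes e_{3'2'}.$$
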